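\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\EE}{\mathrm E}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hel}{H_{\mathrm{el}}}
\newcommand{\Hd}{H_{\mathrm{disl}}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{center}
{\bf\Large Orientational order in a gas of dislocation lines\\[1mm] at all temperatures}\\[3mm]
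{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Bauerschmidt, Conache, Heydenreich, Merkl and Rolles proved that their
three-dimensional model of dislocation lines breaks its linearized rotational
symmetry at low temperature. We show that the symmetry is broken at
\emph{every} temperature for a class of core energies that contains their
explicit example. The fluctuations then have the exact order
$(1+\beta^{-1})\ee^{-\beta m}$, where $m$ is the least energy of a dislocation
loop. At low temperature we obtain the optimal rate $m$ under the original
assumptions alone; at high temperature we show that those assumptions do not
suffice. For quadratic core energies we prove that the model has a phase
transition, which the orientational order survives.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

A crystal is ordered in two ways: its atoms have periodic positions, and its
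axes have the same orientation everywhere. Deriving either kind of order from a
realistic particle system at positive temperature is an open problem. One
obstacle is the presence of dislocations, since a wall of dislocations can
rotate a whole grain at a cost proportional only to its surface. According to
the theory of two-dimensional melting \cite{KT,NH}, the unbinding of
dislocations destroys long-range orientational order. For three dimensions,
Nelson and Toner \cite{NT} predicted that this order survives the proliferation
of dislocation loops.

The rigorous results closest to ours concern low temperatures. Bauerschmidt,
Conache, Heydenreich, Merkl and Rolles \cite{BCHMR} introduced a mesoscopic gas
of dislocation lines and proved long-range orientational order for large
inverse temperature $\beta$. Giuliani and Theil \cite{GT} proved long-range
positional order, again for large $\beta$, in the atomistic Ariza--Ortiz model.
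For that model they leave open the existence of the thermodynamic limit and the
behavior at high temperature. Both papers follow Fr\"ohlich and Spencer
\cite{FS} in combining a Sine-Gordon transformation with a cluster expansion.

In this paper we sharpen the main theorem of \cite{BCHMR} and extend it to all
temperatures. Two properties of the elastic energy make this possible. First,
although it does not control rotations, it controls the $\ell^2$-norm of the
dislocation configuration. Second, it can be approximated from below by
quadratic forms of finite range. We combine these properties with known tools:
the convexity argument of \cite{FS,BCHMR}, Gaussian domination as in
Fr\"ohlich and Park \cite{FP}, and Ginibre's inequality \cite{Gi}. For lattice
Gaussians, the monotonicity that we use is found in Regev and
Stephens-Davidowitz \cite{RS}. For height functions with positive definite
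weights, van Engelenburg and Lis \cite{EL} proved related variance bounds at
all temperatures.

\subsection{The model}

\subsubsection{Currents and their elastic energy}

We recall the setting of \cite{BCHMR}. Let $\Lambda$ be the edge set of a
periodic, connected, locally finite graph in $\R^3$ with straight edges. Every
edge $e$ is oriented; $n_e$ denotes its unit tangent and $\lambda_e$ its length
measure. A \emph{current} is a finitely supported family
$I=(I_e)_{e\in\Lambda}$ of vectors in $\R^3$. It is \emph{closed} if it obeys
Kirchhoff's node law at every vertex. We write $\|I\|_p^p=\sum_e|I_e|^p$. Fix a
lattice $\Gamma\subset\R^3$ of Burgers vectors. For a finite set
$E\Subset\Lambda$, let $\cI(E)$ be the group of closed $\Gamma$-valued currents
supported in $E$, and put $\cI=\bigcup_E\cI(E)$.

Let $\varphi$ be a smooth probability density with $\varphi(0)>0$, supported in
the ball $B_r$ of radius $r$ around $0$. The Burgers vector density of $I$ is
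\begin{equation}
b_{ijk}(I)=\sum_{l}\epsilon_{ijl}\,\tilde b_{lk}(I),\qquad
\tilde b_{lk}(I)=\sum_e (n_e)_l(I_e)_k\,\varphi*\lambda_e .
\end{equation}
For $w:\R^3\to\R^{3\times3}$ put
$(d_1w)_{ijk}=\partial_iw_{jk}-\partial_jw_{ik}$ and
\begin{equation}
\Hel(w)=\int_{\R^3}F(w+w^t)\,dx,\qquad
F(U)=\tfrac\lambda2(\operatorname{Tr}U)^2+\mu|U|^2 .
\end{equation}
Here $\mu>0$ and $\mu+3\lambda/2>0$, so that $F$ is positive definite. For
closed $I$, let $w^*(\cdot,I)$ be the minimizer of $\Hel$ among all $w\in L^2$
with $d_1w=b(I)$; see Fact~\ref{f:min}. Its energy $Q(I):=\Hel(w^*(\cdot,I))$
is a positive semidefinite quadratic form, denoted by $\Hel^*(I)$ in
\cite{BCHMR}. The antisymmetric part of $w^*(x,I)$ describes the orientation of
the solid at $x$. It does not enter $\Hel$.

\subsubsection{Model assumptions}

The core energy $\Hd:\cI\to[0,\infty]$ is a function of $b(I)$. Throughout the
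paper we make the assumption of \cite{BCHMR}.

\begin{assumption}\label{a:1}
$\Hd$ is even, $\Hd(0)=0$, and $\Hd(I+I')=\Hd(I)+\Hd(I')$ whenever the supports
of $I,I'\in\cI$ have no common vertex. There is $c_0>0$ with
$\Hd(I)\ge c_0\|I\|_1$ for all $I\in\cI$.
\end{assumption}

An even function $N\ge0$ on an abelian group is of \emph{negative type} if it
is finite, $N(0)=0$, and $\ee^{-tN}$ is positive definite for all $t>0$. This
class is closed under sums and finite pointwise limits. It contains the
positive semidefinite quadratic forms and their powers with exponents in
$(0,1]$. The next assumption is in force only where we say so.

\begin{assumption}\label{a:2}
$\Hd$ is of negative type on $\cI$. Moreover, every edge $e$ contains a point
$z_e$ such that $z_e+\supp\varphi$ is disjoint from $e'+\supp\varphi$ for all
edges $e'\neq e$.
\end{assumption}

The condition on $\varphi$ follows from the one imposed on all examples in
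\cite[Section 1.2.3]{BCHMR}. The explicit example given there,
$\Hd(I)=c_1\sum_{i,j,k}\int|b_{ijk}(I)|\,dx$, is of negative type. So are
$\int|b(I)|^p\,dx$ and $\|I\|_p^p$ for $1\le p\le2$.

\subsection{Main results}

Put $H=Q+\Hd$. Let $P_{\beta,E}$ be the probability measure on $\cI(E)$ with
weights proportional to $\ee^{-\beta H}$, and let $\EE_{\beta,E}$ be its
expectation. We study the centered variables
$X_{ij}(x,y)=w^*_{ij}(x,I)-w^*_{ij}(y,I)$ and
\begin{equation}
v(\beta)=\sup_{E\Subset\Lambda}\ \sup_{x,y\in\R^3}\ \max_{i,j}\
\var_{P_{\beta,E}}X_{ij}(x,y).
\end{equation}
Theorem~3 of \cite{BCHMR} states that there is some $c_2>0$ such that, for
large $\beta$, one has
$\EE_{\beta,E}[\ee^{\ii tX_{ij}(x,y)}]\ge\exp(-\frac12t^2\ee^{-c_2\beta})$ and
hence $v(\beta)\le\ee^{-c_2\beta}$. Define
\begin{equation}
m=\inf\{H(I):I\in\cI,\ I\ne0\}>0,\qquad
\delta(\beta)=(1+\beta^{-1})\,\ee^{-\beta m}.
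\end{equation}
We suppose $m<\infty$, as otherwise $I=0$ almost surely. The letters $C,c$
denote positive constants which may change from line to line and depend only on
$\Lambda,\Gamma,\varphi,\lambda,\mu$ and $\Hd$.

\begin{theorem}[Symmetry breaking with optimal bounds]\label{t:main}
\leavevmode
\begin{itemize}
\item[(a)] There is $\beta_0$ such that for all $\beta\ge\beta_0$ and
$t\in\R$,
\begin{equation}\label{e:main}
\inf_{E\Subset\Lambda}\ \inf_{x,y}\ \min_{i,j}\
\EE_{\beta,E}\big[\ee^{\ii tX_{ij}(x,y)}\big]\ge\ee^{-Ct^2\delta(\beta)},
\qquad v(\beta)\le C\delta(\beta).
\end{equation}
Moreover, $\beta^{-1}\log v(\beta)\to-m$ as $\beta\to\infty$.
\item[(b)] Under Assumption~\ref{a:2}, the bounds \eqref{e:main} hold for all
$\beta>0$.
\item[(c)] Suppose that $\Hd$ is invariant under the translations of $\Lambda$.
Then $v(\beta)\ge c\,\delta(\beta)$ for $\beta\ge\beta_0$, and under
Assumption~\ref{a:2} for all $\beta>0$.
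\end{itemize}
\end{theorem}

For the example of \cite{BCHMR}, this determines $v(\beta)$ up to constant
factors on the whole half-line $\beta>0$. By the next result, $v(\beta)$ is
then also the value in the thermodynamic limit.

\begin{theorem}[Thermodynamic limit]\label{t:limit}
Let Assumption~\ref{a:2} hold and let $\beta>0$. The variance of $X_{ij}(x,y)$
is nondecreasing in $E$, and
$\EE_{\beta,E}[\ee^{tw^*_{ij}(x,I)}]\le\ee^{Ct^2/\beta}$ for all $t\in\R$. As
$E\uparrow\Lambda$, the finite-dimensional distributions of $w^*$ converge to a
limit which does not depend on the exhaustion. In this limit, the covariance of
$w^*_{ij}(x)$ and $w^*_{kl}(y)$ tends to $0$ as $|y|\to\infty$.
\end{theorem}

One might hope that Assumption~\ref{a:1} alone gives order at all temperatures.
This is false, even for translation-invariant core energies that are sums over
single edges. By the \emph{cubic model} we mean the case in which $\Lambda$
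consists of the nearest-neighbor edges of $\Z^3$, $\Gamma=\Z^3$, and $\varphi$
is arbitrary.

\begin{theorem}[Counterexample at high temperature]\label{t:counter}
In the cubic model, let $\Hd(I)=\sum_eU(I_e)$, where $U(\gamma)=|\gamma|$ for
$\gamma\in\{0,\pm e_1,\pm3e_1\}$ and $U(\gamma)=\infty$ otherwise. Then
Assumption~\ref{a:1} holds, but $v(\beta)=\infty$ for all sufficiently small
$\beta>0$. The divergence occurs along a sequence $E_n\uparrow\Lambda$.
\end{theorem}

Finally, order at all temperatures does not mean that there is only one phase.
Fix a smooth probability density $h$ supported in $B_1$, and let
\begin{equation}
W_R(I)=R^{-3}\int h(x/R)\,w^*_{12}(x,I)\,dx,\qquad
v_R(\beta)=\sup_{E\Subset\Lambda}\var_{P_{\beta,E}}W_R .
\end{equation}

\begin{theorem}[Phase transition]\label{t:melt}
In the cubic model, let $\Hd(I)=a\|I\|_2^2$ with $a>0$. The supremum defining
$v_R$ is the limit as $E\uparrow\Lambda$. There are $\beta_1,\beta_2,R_0>0$
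such that for all $R\ge R_0$,
\begin{equation}
v_R(\beta)\le \frac{C\ee^{-\beta a/2}}{R^3}\quad(\beta\ge\beta_2),\qquad\qquad
\frac{c}{\beta R}\le v_R(\beta)\le\frac{C}{\beta R}\quad(\beta\le\beta_1).
\end{equation}
Here the constants may also depend on $h$.
\end{theorem}

\paragraph{Discussion of the results.}
The rate $R^{-3}$ is that of the rotation field of an elastic solid. The rate
$R^{-1}$ is that of a massless field with energy $\int|\nabla\theta|^2$, as in
the orientationally ordered liquid of \cite{NT}. Thus Theorem~\ref{t:main}(b)
reaches a phase different from the one studied in \cite{BCHMR}.

We do not characterize all core energies for which $v(\beta)$ is always finite.
Proposition~\ref{p:single} below gives a further sufficient condition, with no
restriction on $\varphi$. The sets $E_n$ in Theorem~\ref{t:counter} are
irregular, and we do not know what happens for that core energy along boxes.
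Our arguments use the dimension three and say nothing about the planar problem
raised in \cite{GT}.

\paragraph{Organization of the paper.}
Section~\ref{s:el} establishes the two properties of the elastic energy, and
Section~\ref{s:pd} collects inequalities for positive definite weights.
Section~\ref{s:cl} contains the low-temperature expansion.
Theorems~\ref{t:main} and~\ref{t:limit} are proved in Section~\ref{s:proof},
and Theorems~\ref{t:counter} and~\ref{t:melt} in Section~\ref{s:cubic}.

\section{Properties of the elastic energy}\label{s:el}

\subsection{The minimizer}

The only result that we import from \cite{BCHMR} is the following. It is stated
there for $b=b(I)$, but its proof uses only the properties listed here.

\begin{fact}[Minimizer, {\cite[Lemma 5]{BCHMR}}]\label{f:min}
Let $b_{ijk}=\sum_l\epsilon_{ijl}\tilde b_{lk}$ with $\tilde b$ smooth,
compactly supported, and $\sum_l\partial_l\tilde b_{lk}=0$. Among all
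$w\in L^2$ with $d_1w=b$, the energy $\Hel$ has a unique minimizer. It equals
$w^*[b]=\Delta^{-2}\mathcal Db$, where $\mathcal D$ is a fixed homogeneous
differential operator of order three with constant coefficients.
\end{fact}

The kernel of $\Delta^{-2}$ is $-|x|/(8\pi)$. Hence
\begin{equation}\label{e:kernel}
w^*[b]=\mathcal K*b,\qquad |\widehat{w^*[b]}(k)|\le C|k|^{-1}|\hat b(k)|,
\end{equation}
where $\mathcal K$ is smooth away from $0$ and homogeneous of degree $-2$. In
particular, $w^*_{ij}(x,I)=\sca{\sigma_{ij}(x)}{I}$ with
\begin{equation}\label{e:sigma}
|\sigma_{ij}(x)_e|\le C(1+\dist(x,e))^{-2},\qquad\text{so that}\qquad
\sup_x\|\sigma_{ij}(x)\|_2\le C .
\end{equation}

\subsection{Coercivity}

\begin{lemma}[Coercivity]\label{l:coer}
If $\varphi$ satisfies the condition in Assumption~\ref{a:2}, there is
$\kappa>0$ such that $Q(I)\ge\kappa\|I\|_2^2$ for all closed currents $I$.
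\end{lemma}

\begin{proof}
Choose bounded open sets $O_e\supset z_e+\supp\varphi$, periodically in $e$,
such that $O_e$ is disjoint from $e'+\supp\varphi$ for all $e'\ne e$. Put
$f=\varphi*\lambda_e$.

\emph{Step 1: if $u\in\R^3\setminus\{0\}$, then $\nabla f\times u$ does not
vanish identically on $O_e$.} Suppose that it does. Take a unit vector $\nu$
orthogonal to both $u$ and $n_e$. Then $\partial_\nu f=0$ on $O_e$. Let $p$
maximize $p\cdot\nu$ over $\supp\varphi$. Since $\nu\perp n_e$, the function
$f$ vanishes on the plane through $z_e+p$ with normal $\nu$. It therefore
vanishes on a small ball around $z_e+p$. But this ball contains a point
$z_e+p'$ with $\varphi(p')>0$, and $f$ is positive at such a point. This is a
contradiction.

The map $u\mapsto\nabla f\times u$ is linear on $\R^3$. Hence there are
finitely many $g_\alpha\in C_c^\infty(O_e)$ with
\begin{equation}\label{e:test}
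|u|\le C\sum_\alpha\Big|\int g_\alpha\,\nabla f\times u\,dx\Big|,
\qquad(u\in\R^3).
\end{equation}

\emph{Step 2.} Write $w=w^*(\cdot,I)$, $s=w+w^t$ and $b=b(I)$. We use Nye's
relation \cite{Nye} between dislocations and lattice curvature, in the form
\begin{equation}\label{e:nye}
T_{ijk}:=b_{ijk}+b_{kij}-b_{jki}
=\partial_i(w_{jk}-w_{kj})-\partial_js_{ik}+\partial_ks_{ij}.
\end{equation}
It follows by inserting $b=d_1w$. For fixed $j,k$, it shows that the curl of
the vector field $(T_{ijk})_i$ is a linear combination of second derivatives of
$s$. On $O_e$ this vector field equals $fu^{jk}$, where $u^{jk}\in\R^3$ is a
linear function of $I_e$. Thus \eqref{e:test} and two integrations by parts
give $|u^{jk}|\le C\|s\|_{L^2(O_e)}$. Since $2b_{ijk}=T_{ijk}-T_{jik}$, we also
have $|I_e|\le C\max_{j,k}|u^{jk}|$. By periodicity the constants are uniform
in $e$ and the sets $O_e$ have bounded overlap. Summing over $e$ yields
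$\|I\|_2^2\le C\|s\|_2^2\le CQ(I)$.
\end{proof}

\subsection{Approximation by forms of finite range}

The next construction adapts Onsager's smearing of charges \cite{On} to the
biharmonic operator.

\begin{lemma}[Finite-range approximation]\label{l:range}
For every $R\ge1$ there is a quadratic form $Q_R$ on closed currents such that
\begin{equation}\label{e:range}
0\le Q_R(I)\le Q(I)\le Q_R(I)+C\|I\|_1^2/R,
\end{equation}
and $Q_R(I+I')=Q_R(I)+Q_R(I')$ whenever $\dist(\supp I,\supp I')>R+2r$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth radial probability density supported in $B_{1/4}$ whose
characteristic function $\tilde\chi$ is nonnegative; a convolution square will
do. Put $\chi_R=R^{-3}\chi(\cdot/R)$, $\Theta_Rw=w-\chi_R*w$, and
\[
Q_R(I)=\Hel\big(\Theta_R^2w^*(\cdot,I)\big).
\]
Let $G(x)=(4\pi|x|)^{-1}$. By Newton's theorem, $g_R=G-G*\chi_R$ is supported
in $B_{R/4}$. Since $\Theta_Rw=-g_R*\Delta w$, Fact~\ref{f:min} gives
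$\Theta_R^2w^*=g_R*g_R*\mathcal Db(I)$. This function is supported within
distance $R/2+r$ of $\supp I$, which proves additivity.

In Fourier space, $Q_R$ arises from $Q$ by multiplying the nonnegative
integrand by $(1-\tilde\chi(Rk))^4$. This factor lies between
$1-4\tilde\chi(Rk)$ and $1$. Using \eqref{e:kernel} and
$|\widehat{b(I)}|\le C\|I\|_1$, we obtain
\[
0\le Q(I)-Q_R(I)\le C\|I\|_1^2\int\tilde\chi(Rk)\,|k|^{-2}\,dk
\le C\|I\|_1^2/R.\qedhere
\]
\end{proof}

\section{Positive definite weights}\label{s:pd}

In this section $\cL$ is a discrete subgroup of a Euclidean space, and
$\psi:\cL\to[0,1]$ is positive definite with $\psi(0)=1$. Examples are
$\ee^{-N}$ with $N$ of negative type, indicators of subgroups, and products of
these. By Bochner's theorem there is a random vector $\xi$ with
\begin{equation}\label{e:boch}
\psi(I)=\mathbb E[\ee^{\ii\sca\xi I}]=\mathbb E[\cos\sca\xi I],\qquad(I\in\cL).
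\end{equation}
For an even summable weight $\rho\ge0$ with $\rho(0)>0$, we write $\EE_\rho$
for the normalized expectation and
$\hat\rho(\sigma)=\sum_I\rho(I)\ee^{\ii\sca\sigma I}$. We will use that
\begin{equation}\label{e:mom}
\EE[Y^2]=\lim_{t\to0}2t^{-2}\,\EE[1-\cos tY]\in[0,\infty]
\end{equation}
for every real random variable $Y$. The first lemma is an abstract form of the
argument in \cite{FS} and \cite[Section 3.4]{BCHMR}.

\begin{lemma}[Gaussian lower bound]\label{l:low}
Suppose that $\hat\rho$ is positive and $C^2$, and that the Hessian of
$\log\hat\rho$ is everywhere at least $-\delta\,\mathrm{Id}$. Then for all
$\sigma$,
\[
\EE_{\psi\rho}\big[\ee^{\ii\sca\sigma I}\big]\ge\ee^{-\delta|\sigma|^2/2},
\qquad \EE_{\psi\rho}\big[\sca\sigma I^2\big]\le\delta|\sigma|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:boch}, $\widehat{\psi\rho}(\sigma)=\mathbb E[\hat\rho(\xi+\sigma)]$,
and this is an even function of $\sigma$. Therefore
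\[
\widehat{\psi\rho}(\sigma)
=\mathbb E\Big[\frac{\hat\rho(\xi+\sigma)+\hat\rho(\xi-\sigma)}2\Big]
\ge\mathbb E\Big[\sqrt{\hat\rho(\xi+\sigma)\hat\rho(\xi-\sigma)}\Big]
\ge\ee^{-\delta|\sigma|^2/2}\,\widehat{\psi\rho}(0).
\]
The second claim follows from \eqref{e:mom}.
\end{proof}

\begin{lemma}[Gaussian domination, cf.\ \cite{FP}]\label{l:dom}
For $\rho(I)=\ee^{-t|I|^2}$ with $t>0$, the hypothesis of Lemma~\ref{l:low}
holds with $\delta=1/(2t)$. Moreover,
$\EE_{\psi\rho}[\ee^{\sca\sigma I}]\le\ee^{|\sigma|^2/(4t)}$.
\end{lemma}

\begin{proof}
After projecting $\sigma$ and $\xi$, we may assume that $\cL$ spans the space.
Poisson summation gives
$\hat\rho(\sigma)=\mathrm{const}\sum_{n\in2\pi\cL^*}\ee^{-|\sigma-n|^2/(4t)}$.
Thus $\ee^{|\sigma|^2/(4t)}\hat\rho(\sigma)$ is a positive combination of
exponentials of linear functions, and so it is log-convex. Continued to complex
arguments, the same formula gives
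$|\hat\rho(\xi-\ii\sigma)|\le\ee^{|\sigma|^2/(4t)}\hat\rho(\xi)$. Averaging over
$\xi$ proves the last claim.
\end{proof}

\begin{lemma}[Monotonicity, cf.\ \cite{Gi,RS}]\label{l:mono}
Let $\rho=\ee^{-N}$ be summable, with $N$ of negative type. Then for all
$\sigma$,
\[
\EE_{\psi\rho}[\cos\sca\sigma I]\ge\EE_\rho[\cos\sca\sigma I],\qquad
\EE_{\psi\rho}[\sca\sigma I^2]\le\EE_\rho[\sca\sigma I^2].
\]
\end{lemma}

\begin{proof}
By \eqref{e:boch} and \eqref{e:mom}, it suffices to show that
$\cos\sca\sigma I$ and $\cos\sca\xi I$ have nonnegative covariance under
$\EE_\rho$ for every fixed $\xi$. Take two independent copies $I,I'$ and put
$u=I+I'$, $u'=I-I'$. The pair $(u,u')$ runs through all pairs lying in a common
coset of $2\cL$ in $\cL$. Up to a positive factor, the covariance equals
\[
\sum_{\mathcal C\in\cL/2\cL}\ \sum_{u,u'\in\mathcal C}
g(u)g(u')\,\ee^{-N(I)-N(I')},\qquad
g(u)=\sin\tfrac{\sca\sigma u}2\,\sin\tfrac{\sca\xi u}2 .
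\]
The series converges absolutely. It is thus enough to see that
$\ee^{-N(I)-N(I')}$ is a positive semidefinite kernel in $(u,u')$ on each
coset. Now $N$ is the pointwise limit, as $s\downarrow0$, of
$N_s=(1-\ee^{-sN})/s$. By Bochner's theorem,
$N_s(I)=\int(1-\cos\sca\zeta I)\,\nu_s(d\zeta)$ with a finite measure $\nu_s$.
Consequently
\[
-N_s(I)-N_s(I')=\mathrm{const}
+2\int\cos\tfrac{\sca\zeta u}2\cos\tfrac{\sca\zeta{u'}}2\,\nu_s(d\zeta).
\]
Exponentials and pointwise limits of positive semidefinite kernels are positive
semidefinite.
\end{proof}

\section{Cluster expansion}\label{s:cl}

In \cite{BCHMR}, the whole elastic energy is removed by the Sine-Gordon
transformation. To obtain the optimal rate, we instead keep the part $Q_R$
inside the polymer weights and let its range grow with $\beta$.

Put $H_R=Q_R+\Hd$. An \emph{$R$-polymer} is a nonzero $I\in\cI$ whose support
becomes connected when edges at distance at most $R+2r$ are declared adjacent.
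Two $R$-polymers are \emph{compatible} if their supports have distance greater
than $R+2r$. Every $I\in\cI(E)$ is, in exactly one way, a sum of pairwise
compatible $R$-polymers in $\cI(E)$. By Assumption~\ref{a:1} and
Lemma~\ref{l:range}, $H_R$ is additive over this decomposition. Let $\eta$ be
the length of a shortest nonzero vector in $\Gamma$, so that
$|\supp I|\le\|I\|_1/\eta$. Put $n_0=4m/c_0$.

\subsection{Polymer weights}

\begin{lemma}[Currents of low energy]\label{l:gap}
There is $D<\infty$ such that $H(I)\ge3m/2$ for every $I\in\cI$ with
$\|I\|_1\le n_0$ and $\diam\supp I>D$.
\end{lemma}

\begin{proof}
Fix $R\ge1$ with $Cn_0^2/R\le m/2$, where $C$ is the constant in
\eqref{e:range}. The $R$-polymers with $\|I\|_1\le n_0$ have diameter at most
some $D$. A current as in the statement is therefore a sum $I'+I''$ of nonzero
elements of $\cI$ at distance greater than $R+2r$. Hence
\[
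H(I)\ge H_R(I')+H_R(I'')\ge2m-C(\|I'\|_1^2+\|I''\|_1^2)/R\ge3m/2.\qedhere
\]
\end{proof}

For the rest of this section we take $R=\beta$ and simply speak of polymers.

\begin{lemma}[Peierls estimate]\label{l:peierls}
For all large $\beta$ and every edge $o$,
\[
\sum_{I\text{ polymer}:\ o\in\supp I}\ee^{-\beta H_\beta(I)+3\|I\|_1}
\le C\ee^{-\beta m}.
\]
\end{lemma}

\begin{proof}
Let $\beta\ge2$. Every edge is adjacent to at most $C\beta^3$ others. Walking
around a spanning tree shows that at most $(C\beta^3)^{2k}$ connected sets of
$k$ edges contain $o$. Also,
$\sum_{\gamma\in\Gamma\setminus\{0\}}\beta^{-A|\gamma|}\le C\beta^{-A\eta/2}$
for large $A$. We can therefore fix a constant $A$ such that
\begin{equation}\label{e:entropy}
\sum_{I\text{ polymer}:\ o\in\supp I}\beta^{-A\|I\|_1}\le1 .
\end{equation}
If $\|I\|_1>n_0$, then $H_\beta(I)\ge c_0\|I\|_1\ge2m+c_0\|I\|_1/2$. As soon as
$\beta c_0/2\ge3+A\log\beta$, these polymers contribute at most
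$\ee^{-2\beta m}$ by \eqref{e:entropy}.

If $\|I\|_1\le n_0$, then $\beta H_\beta(I)\ge\beta H(I)-Cn_0^2$ by
\eqref{e:range}, so the summand is at most $C\ee^{-\beta H(I)}$. The number of
such polymers with diameter at most $D$ is bounded independently of $\beta$,
and each has $H(I)\ge m$. By \eqref{e:entropy} and Lemma~\ref{l:gap}, the
remaining ones contribute at most $C\beta^{An_0}\ee^{-3\beta m/2}$.
\end{proof}

\subsection{The Hessian of the free energy}

\begin{fact}[Koteck\'y--Preiss \cite{KP}]\label{f:KP}
Let $\cP$ be a finite set with a symmetric and reflexive incompatibility
relation $\sim$, and let $\zeta:\cP\to\mathbb C$. For $\cP'\subseteq\cP$, let
$Z(\cP')$ be the sum of $\prod_{I\in\mathcal S}\zeta(I)$ over all pairwise
compatible families $\mathcal S\subseteq\cP'$. Suppose that
$\alpha:\cP\to[0,\infty)$ satisfies
$\sum_{I'\sim I}|\zeta(I')|\ee^{\alpha(I')}\le\alpha(I)$ for all $I\in\cP$. Then
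$Z(\cP)\neq0$ and
\[
|Z(\{I'\in\cP:I'\not\sim I\})|\le\ee^{\alpha(I)}|Z(\cP)|,\qquad(I\in\cP).
\]
\end{fact}

\begin{lemma}[Bound on the Hessian]\label{l:hess}
Let $\beta$ be large, $E\Subset\Lambda$, and $\rho=\ee^{-\beta H_\beta}$ on
$\cI(E)$. Then $\hat\rho>0$ on $(\R^3)^E$, and the Hessian of $\log\hat\rho$
has operator norm at most $C\ee^{-\beta m}$.
\end{lemma}

\begin{proof}
Consider the strip
$\mathcal O=\{\sigma\in(\mathbb C^3)^E:|\operatorname{Im}\sigma_e|<1\text{ for all }e\}$.
For $\sigma\in\mathcal O$, give each polymer the weight
$\zeta(I)=\ee^{-\beta H_\beta(I)+\ii\sum_e\sigma_e\cdot I_e}$, and put
$\alpha(I)=\|I\|_1$. A polymer incompatible with $I$ contains one of at most
$C\beta^3\|I\|_1$ edges. Lemma~\ref{l:peierls} thus gives
\[
\sum_{I'\sim I}|\zeta(I')|\ee^{\alpha(I')}
\le C\beta^3\ee^{-\beta m}\|I\|_1\le\alpha(I).
\]
Let $\cP_n$ be finite sets increasing to the set of all polymers in $\cI(E)$,
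and put $Z_n(\sigma)=Z(\cP_n)$. By Fact~\ref{f:KP}, $Z_n$ has no zeros in
$\mathcal O$. For every edge $o$ and coordinate $k$, the same fact and
Lemma~\ref{l:peierls} give
\begin{equation}\label{e:grad}
\Big|\frac1{Z_n}\frac{\partial Z_n}{\partial\sigma_{o,k}}\Big|
\le\sum_{I\in\cP_n}|I_o|\,|\zeta(I)|\,\ee^{\|I\|_1}\le C\ee^{-\beta m}.
\end{equation}
For $\beta c_0>1$, we have $Z_n\to\hat\rho$ uniformly on $\mathcal O$. Since
$\hat\rho(0)\ge1$, Hurwitz's theorem shows that $\hat\rho$ has no zeros in
$\mathcal O$, and $\hat\rho$ inherits \eqref{e:grad}. Being real for real
$\sigma$, it is positive there.

Let $\sigma$ be real, and let $\tau$ have all coordinates equal to
$\pm\frac12$. Then $\sigma+z\tau\in\mathcal O$ for $|z|\le1$. We apply Cauchy's
estimate to $z\mapsto(\partial_{\sigma_{o,k}}\log\hat\rho)(\sigma+z\tau)$ and
optimize over the signs. This shows that every row of the Hessian has
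$\ell^1$-norm at most $C\ee^{-\beta m}$. As the Hessian is symmetric, the same
bound holds for its operator norm.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:sigma}, $X_{ij}(x,y)=\sca\sigma I$ with $\|\sigma\|_2\le C$,
uniformly in $x,y,i,j$. We work on $\cL=\cI(E)$.

\emph{Upper bound in (a).} Write $\ee^{-\beta H}=\psi\rho$ with
$\rho=\ee^{-\beta H_\beta}$ and $\psi=\ee^{-\beta(Q-Q_\beta)}$. By
\eqref{e:range}, the form $Q-Q_\beta$ is positive semidefinite, so $\psi$ is
positive definite. Lemmas~\ref{l:hess} and~\ref{l:low} give \eqref{e:main}.

\emph{Part (b).} By Lemma~\ref{l:coer} and Assumption~\ref{a:2}, the function
$N(I)=Q(I)-\kappa\|I\|_2^2+\Hd(I)$ is of negative type. We apply
Lemmas~\ref{l:low} and~\ref{l:dom} with $\psi=\ee^{-\beta N}$ and
$\rho=\ee^{-\beta\kappa\|I\|_2^2}$. For all $\beta>0$ and all $\sigma$, this
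yields
\begin{equation}\label{e:all}
\EE_{\beta,E}\big[\ee^{\ii\sca\sigma I}\big]
\ge\ee^{-\|\sigma\|_2^2/(4\beta\kappa)},\qquad
\EE_{\beta,E}\big[\ee^{\sca\sigma I}\big]
\le\ee^{\|\sigma\|_2^2/(4\beta\kappa)},\qquad
\EE_{\beta,E}\big[\sca\sigma I^2\big]\le\frac{\|\sigma\|_2^2}{2\beta\kappa}.
\end{equation}
Since $\beta^{-1}\le C\delta(\beta)$ for $\beta\le\beta_0$, the bounds
\eqref{e:main} extend to this range.

\emph{Lower bounds.} Let $I_0\in\cI\setminus\{0\}$ have finite energy, and put
$E=\supp I_0$. We have $b(I_0)\neq0$, because $\Hd$ is a function of $b$ and
$\Hd(I_0)>\Hd(0)$. So $w^*(\cdot,I_0)$ is a nonzero element of $L^2$, hence not
constant. Choose $x,y,i,j$ such that $X_{ij}(x,y)\ne0$ at $I_0$. For any
$\beta'>0$, the partition function on $\cI(E)$ is bounded on
$[\beta',\infty)$. Therefore
\begin{equation}\label{e:lower}
v(\beta)\ge c(I_0,\beta')\,\ee^{-\beta H(I_0)},\qquad(\beta\ge\beta').
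\end{equation}
Taking $H(I_0)$ arbitrarily close to $m$ completes the proof of (a).

Now let $\Hd$ be translation invariant. By Assumption~\ref{a:1} and
Lemma~\ref{l:gap}, only finitely many currents have $H<3m/2$, up to
translations. So we can choose $I_0$ with $H(I_0)=m$, and \eqref{e:lower}
proves (c) for $\beta$ bounded away from $0$.

It remains to treat small $\beta$ under Assumption~\ref{a:2}. Then $H$ is of
negative type. We apply Lemma~\ref{l:mono} with $\psi$ the indicator of
$\Z I_0$. It gives $v(\beta)\ge c\,\EE[n^2]$, where $n\in\Z$ has weights
$\ee^{-\beta H(nI_0)}$. The inequality $1-\cos n\theta\le n^2(1-\cos\theta)$
holds for all $\theta$. Together with the representation of $N_s$ in the proof
of Lemma~\ref{l:mono}, it implies $H(nI_0)\le n^2m$. The weights thus have sum
at least $c\beta^{-1/2}$, so every value of $n$ has probability at most
$C\beta^{1/2}$. For small $\beta$ this forces $\EE[n^2]\ge c/\beta$.
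\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
The exponential moment bound follows from \eqref{e:all} and \eqref{e:sigma}.
For $E\subseteq E'$, the measure $P_{\beta,E}$ is $P_{\beta,E'}$ conditioned on
the subgroup $\cI(E)$. Let $\sigma\in\ell^2(\Lambda;\R^3)$. By
Lemma~\ref{l:mono}, $\EE_{\beta,E}[\ee^{\ii\sca\sigma I}]$ is nonincreasing in
$E$, and $\EE_{\beta,E}[\sca\sigma I^2]$ is nondecreasing. Both therefore have
limits which do not depend on the exhaustion. Every finite linear combination
of values of $w^*$ has the form $\sca\sigma I$. The first bound in
\eqref{e:all} and L\'evy's continuity theorem give convergence in distribution,
and the second gives convergence of the covariances. By the third, the limiting
covariance is a bounded bilinear form on $\ell^2$. Finally,
$\sigma_{kl}(y)\to0$ weakly in $\ell^2$ as $|y|\to\infty$, by \eqref{e:sigma}.
\end{proof}

For single-edge core energies, the condition on $\varphi$ can be dropped. The
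argument is close to the variance bound in \cite{EL}.

\begin{proposition}[Arbitrary form functions]\label{p:single}
Let $\Hd(I)=\sum_eU(I_e)$, where $U$ is of negative type on $\Gamma$ and
$U(\gamma)\ge c_0|\gamma|$. Then $v(\beta)<\infty$ for every $\beta>0$ and
every $\varphi$.
\end{proposition}

\begin{proof}
The Fourier transform of $\ee^{-\beta U/2}$ on the dual torus is nonnegative,
real analytic and not identically zero. Hence it is positive almost everywhere.
Its convolution square is the transform of $\ee^{-\beta U}$, which is therefore
smooth and strictly positive. The logarithm of the latter has a bounded
Hessian. Now apply Lemma~\ref{l:low} with $\cL=\Gamma^E$,
$\rho(I)=\prod_e\ee^{-\beta U(I_e)}$ and $\psi=1_{\cI(E)}\ee^{-\beta Q}$, and
use \eqref{e:sigma}.
\end{proof}

\section{The cubic model at high temperature}\label{s:cubic}

Let $P=(P_p)$ be a finitely supported $\R^3$-valued function on the oriented
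plaquettes of $\Z^3$. Write $\partial P$ for the closed current obtained by
sending $P_p$ around each plaquette $p$. Then
\begin{equation}\label{e:plaq}
Q(\partial P)\le C\|P\|_2^2 .
\end{equation}
Indeed, let $\nu_p$ be the unit normal of $p$ and $\lambda_p$ its area measure,
and put $w=\sum_p(\nu_p\otimes P_p)\,\varphi*\lambda_p$. Stokes' theorem gives
$d_1w=b(\partial P)$, and the supports of the summands have bounded overlap.

\subsection{The counterexample}

We build a wire which carries a current for entropic reasons, and we wind part
of it into a coil.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Assumption~\ref{a:1} is clear; note that $b(I)$ determines $I$. Let
$E_0\Subset\Lambda$ and an even number $M$ be given. We construct
$E\supseteq E_0$ for which some $X_{ij}(x,y)$ has variance at least $cM^2$.
Iterating the construction then gives the sequence $E_n$.

\emph{The coil.} Fix an integer $r_0>r+4$. Take a square lattice spiral in the
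plane which makes $M$ counterclockwise turns around the origin, from $(r_0,0)$
to $(r_0+M,0)$. Its mirror image in the first axis, traversed backwards, runs
counterclockwise from $(r_0+M,0)$ to $(r_0,0)$. Place the mirror image and the
spiral alternately in the planes $x_3=1,\dots,M$. Join consecutive layers by a
vertical edge at their common end, and join the two free ends through the line
$x_1=r_0+M+1$, $x_2=0$. The result is a self-avoiding cycle. It crosses the
rectangle
\[
\Sigma=\{x:\ x_2=0,\ -2r_0-M\le x_1\le0,\ -r_0\le x_3\le M+r_0\}
\]
exactly $M^2$ times, always in the same direction. The same is true for almost
every translate of $\Sigma$ by a vector in $B_r$. By translation invariance we
may assume that $E_0$ lies far below the coil and $\Sigma$.

\emph{The wire.} Let $K\ge1$. Choose an edge $\{u,u+e_2\}$ of the top spiral at
distance more than $r+1$ from the plane $x_2=0$. Replace it by the path which
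rises $2K+1$ steps from $u$, takes one step in direction $e_2$, and descends to
$u+e_2$. On the rising leg select the edges number $2,4,\dots,2K$. For each of
them, add the two detours of length three around the plaquettes spanned by that
edge and $\pm e_1$. The wire now has $K$ vertex-disjoint junctions, at each of
which it splits into three parallel paths. Let $E$ be the union of the wire and
$E_0$.

\emph{The wire carries a current.} Put $S=\{0,\pm1,\pm3\}$. A configuration of
finite energy carries the same current $ne_1$, with $n\in S$, along all
unbranched edges of the wire. At each junction, $n$ splits into an ordered sum
of three elements of $S$. For $n=0$ there are $13$ such splittings: $(0,0,0)$,
and twelve containing one zero and two opposite entries. For $n=1$ there are
$15$: the permutations of $(1,0,0)$, $(1,1,-1)$, $(3,-1,-1)$ and $(3,-3,1)$.

The configurations with $n=0$ thus have total weight at most $5^{|E_0|}13^K$.
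There are $15^K$ configurations with $n=1$ which vanish on $E_0$. Each of them
is the unit current in the original coil plus some $\partial P$, where
$|P_p|\le3$ and $P$ is supported on at most $4K+1$ plaquettes. By
\eqref{e:plaq}, each has energy at most $C_M+C_*K$, with $C_*$ independent of
$M$, $K$ and $E_0$. Hence
\[
P_{\beta,E}(n=0)\le5^{|E_0|}\,\ee^{\beta C_M}
\big(\tfrac{13}{15}\ee^{\beta C_*}\big)^K .
\]
If $\beta<C_*^{-1}\log\frac{15}{13}$, we can choose $K$ so large that this is
at most $\frac12$.

\emph{Conclusion.} The curl of the vector field $(w^*_{j1})_j$ is
$(\tilde b_{l1}(I))_l$, whose flux through $\Sigma$ is $\pm M^2n$. Since
$\partial\Sigma$ has length at most $CM$, Stokes' theorem and the
Cauchy--Schwarz inequality give
\[
\tfrac12M^4\le M^4\,\EE_{\beta,E}[n^2]
\le\EE_{\beta,E}\Big[\Big(\int_{\partial\Sigma}|w^*|\Big)^2\Big]
\le CM^2\sup_x\EE_{\beta,E}\big[|w^*(x,I)|^2\big].
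\]
So some $w^*_{ij}(x,I)$ has variance at least $cM^2$. By \eqref{e:sigma},
$w^*(y,I)\to0$ as $|y|\to\infty$, uniformly over the finitely many
configurations of finite energy. The claim follows by taking $|y|$ large.
\end{proof}

\subsection{The phase transition}

Both regimes in Theorem~\ref{t:melt} rest on one estimate for a dilute gas of
loops. At high temperature we apply it to the dual model. For a smooth matrix
field $\Phi$ and a current $J$ on a translate of $\Z^3$, put
\[
\ell_\Phi(J)=\sum_e\int n_e\cdot\Phi(x)J_e\,\lambda_e(dx).
\]

\begin{lemma}[Dilute loops]\label{l:dilute}
Let $R\ge1$ and $|\nabla\Phi(x)|\le R^{-1}(1+|x|/R)^{-3}$. Let $\cL$ be the
group of $\Z^3$-valued currents on a finite set of edges which obey Kirchhoff's
law on a given vertex set $V$. Suppose either that $V$ contains all vertices,
or that $\supp\Phi\subseteq B_R$ and $V$ contains all vertices in $B_{3R}$.
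Then for $\rho(J)=\ee^{-t\|J\|_2^2}$ with $t$ larger than an absolute constant,
\[
\EE_\rho[\ell_\Phi(J)^2]\le CR\,\ee^{-t/2}.
\]
\end{lemma}

\begin{proof}
The restrictions of $J$ to the connected components of its support belong to
$\cL$. Flipping the sign of one of them preserves $\rho$. Deleting one shows
that a given $J'$ occurs as a component with probability at most
$\ee^{-t\|J'\|_2^2}\le\ee^{-t\|J'\|_1}$. Therefore
\begin{equation}\label{e:comp}
\EE_\rho[\ell_\Phi(J)^2]\le
\sum_{J'\in\cL:\ \supp J'\text{ connected}}\ee^{-t\|J'\|_1}\ell_\Phi(J')^2 .
\end{equation}
We claim that every connected $J'$ has a vertex $x$ such that, with
$s=\|J'\|_1$,
\begin{equation}\label{e:dip}
|\ell_\Phi(J')|\le Cs^5R^{-1}(1+|x|/R)^{-3}.
\end{equation}
If $J'$ is closed, then $\sum_en_e\otimes J'_e=0$. We may then replace $\Phi$
by $\Phi-\Phi(x)$ for any vertex $x$ of $J'$, and \eqref{e:dip} follows from
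$\diam\supp J'\le s$. If $J'$ is not closed, we are in the second case and $J'$
leaves $B_{3R}$. Either $\ell_\Phi(J')=0$, or $J'$ has a vertex
$x\in B_{R+1}$. In the latter case $s\ge R$ and
$|\ell_\Phi(J')|\le Cs\le Cs^2/R$. This proves \eqref{e:dip}.

By the counting argument of Lemma~\ref{l:peierls}, the sum of
$s^{10}\ee^{-ts}$ over connected currents through a given vertex is at most
$C\ee^{-t/2}$ for large $t$. It remains to insert \eqref{e:dip} into
\eqref{e:comp} and to use $\sum_x(1+|x|/R)^{-6}\le CR^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:melt}]
Since $H$ is a positive definite quadratic form, Lemma~\ref{l:mono} shows that
the variance of $W_R$ is nondecreasing in $E$.

\emph{Step 1: upper bounds.} By \eqref{e:kernel}, $W_R=\ell_\Phi$ for a field
$\Phi$ obtained by smoothing $\mathcal K$ on the scale $R$. It satisfies
$|\Phi(x)|\le C(R+|x|)^{-2}$ and $|\nabla\Phi(x)|\le C(R+|x|)^{-3}$. The first
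bound gives
\begin{equation}\label{e:WR}
W_R(I)^2\le CR^{-1}\|I\|_2^2 .
\end{equation}
Lemmas~\ref{l:low} and~\ref{l:dom} with $\psi=\ee^{-\beta Q}$ now yield
$v_R(\beta)\le C/(\beta R)$ for all $\beta$. For large $\beta$, we use
Lemma~\ref{l:mono} to drop the factor $\ee^{-\beta Q}$, and we apply
Lemma~\ref{l:dilute} to $cR^2\Phi$ with $t=\beta a$. This gives
$v_R(\beta)\le CR^{-3}\ee^{-\beta a/2}$.

\emph{Step 2: a slowly varying rotation.} Let
$\Psi(x)=h(x/R)(e_1\otimes e_2-e_2\otimes e_1)$ and $b=d_1\Psi$. Since
$\Hel(\Psi)=0$, Fact~\ref{f:min} gives $w^*[b]=\Psi$. For a plaquette $p$, let
$p^*$ be the dual edge crossing it in the direction $\nu_p$. Define
\[
(P^\Psi_p)_k=\int_{p^*}\sum_j\Psi_{jk}\,dx_j,\qquad\tau=\partial P^\Psi .
\]
By Stokes' theorem, $\tau_e$ is the flux of $\tilde b$ through the plaquette
dual to $e$. We have $|\tilde b|\le C/R$ and $|\nabla\tilde b|\le C/R^2$, and
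$\tau$ is supported on at most $CR^3$ edges. In particular
$\|\tau\|_2^2\le CR$.

Let $g$ be a test function. Consider the edge $e$ from $x$ to $x+e_l$ and the
cube $q=x+[0,1]^3$. On $q$ we have
$|(\tau_e)_k-\tilde b_{lk}|\le CR^{-2}$. By Poincar\'e's inequality,
$|\int g\,(\varphi*\lambda_e)-\int_qg|\le C\|\nabla g\|_{L^2(x+B_C)}$. Summing
over $x$, and then using the inequalities of H\"older and Sobolev, we get
\[
\Big|\int\big(\tilde b_{lk}(\tau)-\tilde b_{lk}\big)g\,dx\Big|
\le CR^{-1}R^{3/2}\|\nabla g\|_2+CR^{-2}R^{5/2}\|g\|_6
\le CR^{1/2}\|\nabla g\|_2 .
\]
By \eqref{e:kernel} this implies $\|w^*(\cdot,\tau)-\Psi\|_2\le CR^{1/2}$.
Since $\Psi$ is antisymmetric, $Q(\tau)=\Hel(w^*(\cdot,\tau)-\Psi)\le CR$.
Altogether,
\begin{equation}\label{e:tau}
H(\tau)\le CR,\qquad W_R(\tau)=\|h\|_2^2+O(R^{-1}).
\end{equation}

\emph{Step 3: duality.} Let $E$ be the edge set of a box
$\mathsf B=[-L,L]^3$ with an integer $L\ge10R$. Let $\cV$ be the space of real
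closed currents on $E$, with the scalar product determined by
$(I,I)=2\beta H(I)$. On the lattice of linear forms $n$ on $\cV$ which are
integer on $\cI(E)$, consider the weights $\ee^{-2\pi^2|n|_*^2}$, where
$|\cdot|_*$ is the dual norm. Denote the corresponding expectation by $\EE^*$.
Poisson summation gives
$\EE_{\beta,E}[\ee^{(\omega,I)}]=\ee^{(\omega,\omega)/2}\,\EE^*[\cos2\pi n(\omega)]$
for $\omega\in\cV$. Comparing terms of second order, we obtain
\begin{equation}\label{e:dual}
\EE_{\beta,E}[(\omega,I)(\omega',I)]
=(\omega,\omega')-4\pi^2\,\EE^*[n(\omega)n(\omega')],
\qquad(\omega,\omega'\in\cV).
\end{equation}

The map $\partial$ sends the $\Z^3$-valued functions on the plaquettes of
$\mathsf B$ onto $\cI(E)$, and its kernel is generated by the boundaries of the
unit cubes in $\mathsf B$. The formula $n(\partial P)=\sca JP$ therefore
identifies the forms $n$ with the $\Z^3$-valued currents $J$ on the dual edges
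$p^*$, $p\subset\mathsf B$, which obey Kirchhoff's law at the centers of these
cubes. Under this identification, $n(\tau)=\ell_\Psi(J)$. Testing $n$ with
$P=J$ and using \eqref{e:plaq}, we find
\[
|n|_*^2\ge\frac{\|J\|_2^4}{2\beta H(\partial J)}\ge\frac c\beta\|J\|_2^2,
\qquad(J\ne0).
\]
This also holds for real $J$ obeying the same constraints. The dual weight is
thus $\ee^{-c\|J\|_2^2/\beta}$ times a positive definite function. For small
$\beta$, Lemmas~\ref{l:mono} and~\ref{l:dilute} give
\begin{equation}\label{e:dualsmall}
\EE^*[n(\tau)^2]\le CR\,\ee^{-c/\beta}.
\end{equation}

\emph{Step 4: the lower bound.} Choose $\omega\in\cV$ with
$W_R=(\omega,\cdot)$ on $\cV$. By \eqref{e:WR} we have
$(\omega,\omega)\le C/(\beta R)$, and by \eqref{e:dual} we have
$4\pi^2\EE^*[n(\omega)^2]\le(\omega,\omega)$. Combining \eqref{e:tau},
\eqref{e:dual} and \eqref{e:dualsmall} with the Cauchy--Schwarz inequality
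yields
\[
\EE_{\beta,E}[W_R(I)\,(\tau,I)]
\ge\|h\|_2^2-CR^{-1}-C\big(\beta^{-1}\ee^{-c/\beta}\big)^{1/2}
\ge\tfrac12\|h\|_2^2
\]
for small $\beta$ and large $R$. On the other hand,
$\EE_{\beta,E}[(\tau,I)^2]\le(\tau,\tau)\le C\beta R$ by \eqref{e:dual} and
\eqref{e:tau}. A last application of the Cauchy--Schwarz inequality gives
$\EE_{\beta,E}[W_R^2]\ge c/(\beta R)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCHMR} R.~Bauerschmidt, D.~Conache, M.~Heydenreich, F.~Merkl and
S.~W.~W.~Rolles, Dislocation lines in three-dimensional solids at low
temperature, \emph{Ann. Henri Poincar\'e} 20 (2019), 3019--3057.

\bibitem{EL} D.~van Engelenburg and M.~Lis, On the duality between height
functions and continuous spin models, \emph{Probab. Math. Phys.} 6 (2025),
1291--1325.

\bibitem{FP} J.~Fr\"ohlich and Y.~M.~Park, Correlation inequalities and the
thermodynamic limit for classical and quantum continuous systems,
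\emph{Comm. Math. Phys.} 59 (1978), 235--266.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, Massless phases and symmetry
restoration in abelian gauge theories and spin systems,
\emph{Comm. Math. Phys.} 83 (1982), 411--454.

\bibitem{Gi} J.~Ginibre, General formulation of Griffiths' inequalities,
\emph{Comm. Math. Phys.} 16 (1970), 310--328.

\bibitem{GT} A.~Giuliani and F.~Theil, Long range order in atomistic models for
solids, \emph{J. Eur. Math. Soc.} 24 (2022); arXiv:1907.07923.

\bibitem{KT} J.~M.~Kosterlitz and D.~J.~Thouless, Ordering, metastability and
phase transitions in two-dimensional systems, \emph{J. Phys. C} 6 (1973),
1181--1203.

\bibitem{KP} R.~Koteck\'y and D.~Preiss, Cluster expansion for abstract polymer
models, \emph{Comm. Math. Phys.} 103 (1986), 491--498.

\bibitem{NH} D.~R.~Nelson and B.~I.~Halperin, Dislocation-mediated melting in
two dimensions, \emph{Phys. Rev. B} 19 (1979), 2457--2484.

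\bibitem{NT} D.~R.~Nelson and J.~Toner, Bond-orientational order, dislocation
loops, and melting of solids and smectic-A liquid crystals,
\emph{Phys. Rev. B} 24 (1981), 363--387.

\bibitem{Nye} J.~F.~Nye, Some geometrical relations in dislocated crystals,
\emph{Acta Metall.} 1 (1953), 153--162.

\bibitem{On} L.~Onsager, Electrostatic interaction of molecules,
\emph{J. Phys. Chem.} 43 (1939), 189--196.

\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz, An inequality for Gaussians
on lattices, \emph{SIAM J. Discrete Math.} 31 (2017), 749--757.

\end{thebibliography}
\end{document}
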